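\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{sectsty}
\allsectionsfont{\centering\large}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\ol}{\overline}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{\large\textbf{Fields of Moduli of Enriques Surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
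\maketitle

\begin{abstract}
Let $k$ be a field of characteristic $0$, let $X$ be an Enriques surface over $\kbar$, and let $K$ be its field of moduli. We prove that $X$ has a model over an extension of $K$ of degree at most $269824=2^9\cdot17\cdot31$, and of degree at most $134912$ when $k$ is a number field. Both bounds are attained, the first by the generic Enriques surface. Our extremal examples have no model over any solvable extension of $K$.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $0$ and let $X$ be a projective variety over $\kbar$ with field of moduli $K$. (The definitions are recalled in Section~2.) A classical problem asks whether $X$ has a model over $K$ and, if not, how large an extension is needed. Shimura~\cite{Sh} found curves and polarized abelian varieties with no model over $K$. For dynamical systems on projective space the degree of the required extension is bounded in~\cite{DS} and~\cite{Br}. These objects have finite automorphism groups, and such objects always descend when $K$ has cohomological dimension at most $1$; compare~\cite{DD}. For example, a curve over $\ol\Q$ always has a model over a cyclotomic extension of its field of moduli.

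Much less is known for surfaces. The problem is solved for del Pezzo surfaces in~\cite{Ya}, where it is noted to be mostly open for the other classes, apart from abelian surfaces and special K3 surfaces. We treat Enriques surfaces, whose automorphism groups are usually infinite. In~\cite{BP} it is shown that a very general complex Enriques surface has $67456$ numerical polarizations of degree $2$ up to automorphisms. The moduli spaces of numerically polarized Enriques surfaces are described in~\cite{GH}, and polarizations on an arbitrary Enriques surface are counted in~\cite{BG}. The unpolarized moduli space is known to carry no universal family (see~\cite{Pa}). We know of no earlier determination of the extension needed to define an Enriques surface, even the generic one.

Here we find the optimal bound. Every Enriques surface has a model over an extension of $K$ of degree at most $4\cdot67456$. The factor $4$ can be replaced by $2$ if $K$ is a number field, and by $1$ if $K$ has cohomological dimension at most $1$ (Theorem~\ref{main}). Each of the three bounds is attained by a surface that has no model over any solvable extension of $K$ (Theorem~\ref{sharp}). In geometric terms, $269824$ is the least degree of a generically finite cover of the moduli space of complex Enriques surfaces that is induced by a family of surfaces.

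\section{Fields of Moduli}

All fields have characteristic $0$. For $k\subseteq E\subseteq\kbar$ write $\Gamma_E=\Gal(\kbar/E)$. Let $X$ be a smooth connected projective variety over $\kbar$. Let $\cA(X)$ be the group of semilinear automorphisms of $X$, that is, automorphisms of the scheme $X$ covering $\Spec\sigma^{-1}$ for some $\sigma\in\Gamma_k$. Its image in $\Gamma_k$ is open. The fixed field $K$ of this image is the \emph{field of moduli} of $X$ relative to $\kbar/k$, so we have an exact sequence
\[1\to\Aut(X)\to\cA(X)\to\Gamma_K\to1.\]
A finite extension $E$ of $k$ is a \emph{field of definition} if $X$ has a model over $E$. A model gives a section $\Gamma_E\to\cA(X)$; by a section we always mean a homomorphism. Any two sections coming from models agree on an open subgroup, and we give $\cA(X)$ the group topology in which they are open embeddings.

\begin{prop}\label{weil}
A finite extension $E$ of $K$ is a field of definition of $X$ if and only if there is a continuous section $\Gamma_E\to\cA(X)$.
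\end{prop}
\begin{proof}
This is Weil's descent theorem~\cite{We}.
\end{proof}

Let $\xi$ be a numerical divisor class on $X$, or a pair consisting of such a class and a closed point. Its stabilizer $\cA(X,\xi)$ is open in $\cA(X)$. Write
\begin{equation}\label{ext}
1\to\Aut(X,\xi)\to\cA(X,\xi)\to\Gamma_{K_\xi}\to1.
\end{equation}
We call $K_\xi$ the field of moduli of $(X,\xi)$. The degree $[K_\xi:K]$ is the number of $\Aut(X)$-orbits in $\cA(X)\xi$. A field of definition of $(X,\xi)$ is a finite extension $E$ of $K_\xi$ over which \eqref{ext} has a continuous section. It is in particular a field of definition of $X$.

Recall that the index of a Brauer class is the least degree of a splitting field, and that it divides the degree of every finite splitting field~\cite{GS}.

\begin{lem}\label{brauer}
Suppose that $\Aut(X,\xi)=\langle\iota\rangle$ has order $2$, and let $\beta\in H^2(K_\xi,\pm1)\subseteq\Br(K_\xi)$ be the class of \eqref{ext}. The fields of definition of $(X,\xi)$ are the finite splitting fields of $\beta$. If $\cA(X,\xi)$ acts continuously and semilinearly on a $\kbar$-vector space of dimension $n$, with $\iota$ acting as $-1$, then $\ind\beta$ divides $n$.
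\end{lem}
\begin{proof}
The first claim holds because $H^2(E,\pm1)\to\Br(E)$ is injective. For the second we may assume $n>0$. The action gives a cocycle of $\Gamma_{K_\xi}$ with values in $\PGL_n(\kbar)$ whose coboundary is $\beta$. So $\beta$ is the class of a central simple algebra of degree $n$.
\end{proof}

The next lemma is essentially known; see~\cite{BV} and~\cite{Br}. We prove it by means of the canonical model of D\`ebes and Emsalem~\cite{DE}, applied to a quotient of $\PP^1$ as in~\cite{Hu}.

\begin{lem}\label{pointed}
Suppose that $X$ is a surface, that $G=\Aut(X,\xi)$ is finite, and that $\cA(X,\xi)$ fixes a closed point $x$. Then $(X,\xi)$ has a field of definition of degree at most $2$ over $K_\xi$.
\end{lem}
\begin{proof}
The group $\cA(X,\xi)$ acts semilinearly on the tangent plane $T$ at $x$, and $G$ acts faithfully. Let $\mu_m\subseteq G$ be the subgroup acting by scalars. The semilinear action of $\Gamma_{K_\xi}$ on $\PP(T)/G$ defines a curve of genus $0$ over $K_\xi$. This curve becomes $\PP^1$ over an extension $E$ of degree at most $2$. Choose an $E$-point of it outside the branch locus, and a line $\ell\subset T$ above that point.

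Let $S$ be the group of elements of $\cA(X,\xi)$ that lie over $\Gamma_E$ and preserve $\ell$. Then $S\to\Gamma_E$ is surjective with kernel $\mu_m$. Hence $\Gamma_E$ acts semilinearly on $\ell^{\otimes m}$, and by Hilbert's Theorem~90 it fixes $u^{\otimes m}$ for some nonzero $u\in\ell$. The orbit $Su$ equals $\mu_mu$, on which $\mu_m$ acts simply transitively. So the stabilizer of $u$ in $S$ is a compact group mapping isomorphically onto $\Gamma_E$. This gives the required section.
\end{proof}

\section{Finite Groups Acting on the Enriques Lattice}

In this section $\Lambda$ is the orthogonal sum of the negative definite lattice $E_8$ and a hyperbolic plane with basis $e,f$, where $e^2=f^2=0$ and $e\cdot f=1$. A vector is \emph{positive} if it lies in the component of $\{x^2>0\}$ containing $h_0=e+f$. Let $W$ be the group of isometries preserving this component. Let $\Omega$ be the orthogonal group of the quadratic form $q(x)=x^2/2\bmod2$ on $\Lambda/2\Lambda$, and let $W(2)$ be the kernel of $W\to\Omega$. A bar denotes the image in $\Omega$, and $W_h$ is the stabilizer of a vector $h$.

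\begin{lem}\label{lattice}\hfill
\begin{enumerate}
\item[(a)] The group $W$ is the Coxeter group with diagram $T_{2,3,7}$, and $W\to\Omega$ is surjective. The group $\Omega$ has order $2^{21}\cdot3^5\cdot5^2\cdot7\cdot17\cdot31$ and has a nonabelian simple subgroup of index $2$.
\item[(b)] The positive vectors of square $2$ form one $W$-orbit. The group $W_{h_0}$ is $W(E_8)\times\Z/2\Z$, where the second factor exchanges $e$ and $f$. The only nontrivial element of $W_{h_0}\cap W(2)$ is the element $-1$ of $W(E_8)$, which has trace $-6$ on $\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
These facts are standard. See~\cite{BP}, \S2 of~\cite{BG} and \S2 of~\cite{GH}.
\end{proof}

Let $\Sigma\cong\Omega/\ol W_{h_0}$ be the set of $W(2)$-orbits of positive vectors of square $2$. Since $|\ol W_{h_0}|=|W(E_8)|=2^{14}\cdot3^5\cdot5^2\cdot7$, its cardinality is
\[N:=2^7\cdot17\cdot31=67456.\]

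\begin{lem}\label{subgroups}
Let $\Pi$ be a finite subgroup of $W$ that fixes no positive vector of square $2$. Then $[\Omega:\ol\Pi]\ge505920>4N$.
\end{lem}
\begin{proof}
A finite subgroup of a Coxeter group is conjugate to a subgroup of a finite standard parabolic subgroup (\cite{Bo}, Chapter~V, \S4, Exercise~2). The diagram of the latter omits one of the nine vertices of the affine diagram $\widetilde E_8\subset T_{2,3,7}$. Deleting one of these vertices leaves
\begin{gather*}
E_8+A_1,\quad E_7+A_2,\quad E_6+A_3,\quad D_5+A_4,\quad A_4+A_5,\\
A_1+A_2+A_6,\quad A_1+A_8,\quad A_9,\quad\text{or}\quad D_9.
\end{gather*}
In the first case the orthogonal complement of $E_8$ is a hyperbolic plane, and the complement of $A_1$ in this plane is spanned by a positive vector of square $2$. This case is excluded by hypothesis. The largest of the other eight Weyl groups is $W(D_9)$, of order $2^8\cdot9!$, and $|\Omega|/(2^8\cdot9!)=505920$.
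\end{proof}

\begin{lem}\label{orbits}
Every subgroup $V$ of $\Omega$ has an orbit on $\Sigma$ with at least $\min(|V|,4)$ elements.
\end{lem}
\begin{proof}
Call $\{a,b\}\subset\Lambda/2\Lambda$ a \emph{hyperbolic pair} if $q(a)=q(b)=0$ and $a\cdot b=1$. Let $S$ be a subspace and let $a\in S$ satisfy $q(a)=0$. Translation by $a$ changes the value of $q$ on $\{b\in S:a\cdot b=1\}$. So $a$ lies in either $0$ or $|S|/4$ hyperbolic pairs contained in $S$. There are $527$ nonzero vectors with $q=0$, hence $527\cdot256/2=N$ hyperbolic pairs in all. By Witt's theorem $\Omega$ permutes them transitively, and $\ol W_{h_0}$ preserves the reduction of $\{e,f\}$. We may therefore identify $\Sigma$ with the set of hyperbolic pairs.

Let $g\in\Omega$ be nontrivial, with fixed subspace $S$. If $\dim S\le8$, then $S$ contains at most $255\cdot64/2$ hyperbolic pairs. If $\dim S=9$, then $g$ is an orthogonal transvection, so $S=r^\perp$ with $q(r)=1$. Translation by $r$ shows that $q$ vanishes on exactly half of $S$, so $S$ contains at most $255\cdot128/2$ hyperbolic pairs. In both cases $g$ exchanges the two members of at most $527/2$ pairs. The number of fixed points of $g$ on $\Sigma$ is thus at most
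\[\tfrac12(255\cdot128+527)<16864=N/4.\]

If $|V|\le3$, put $V_0=V$. Otherwise, by Sylow's theorem, $V$ has a subgroup $V_0$ whose order is $4$, $6$, $9$ or a prime $p\ge5$. In every case $V_0$ has at most four subgroups of prime order. Their fixed sets cannot cover $\Sigma$, so $V_0$ has a free orbit.
\end{proof}

\section{Polarizations of Enriques Surfaces}

In this section $X$ is an Enriques surface over $\kbar$ with field of moduli $K$. We identify $\Num(X)$ with $\Lambda$ so that ample classes are positive. This gives a homomorphism $\cA(X)\to W$ with open kernel. Let $G_X\subseteq W$ be the subgroup generated by the image of $\Aut(X)$ and the reflections in the classes of smooth rational curves. Its image $V_X\subseteq\Omega$ is called the Vinberg group in~\cite{BG}. Both groups are normalized by $\cA(X)$.

\begin{prop}\label{known}\hfill
\begin{enumerate}
\item[(a)] The kernel of $\Aut(X)\to W$ has order $1$, $2$ or $4$.
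\item[(b)] The group $G_X$ contains $W(2)$. Every $G_X$-orbit of positive vectors contains a nef class, and the nef classes in it form one $\Aut(X)$-orbit.
\end{enumerate}
\end{prop}
\begin{proof}
For (a) see~\cite{MN} and~\cite{Mu}. For (b) see Proposition~3.10 and Theorem~4.3 in~\cite{BG}.
\end{proof}

By (a), the group $\Aut(X,h)$ is finite for every positive $h$. By (b), the $\Aut(X)$-orbits of nef classes of square $2$ correspond bijectively to the $V_X$-orbits on $\Sigma$.

\begin{cor}\label{choice}
Put $s=\min(|V_X|,4)$. There is a nef class $h$ of square $2$ whose $V_X$-orbit in $\Sigma$ has at least $s$ elements. For such a class, $[K_h:K]\le N/s$.
\end{cor}
\begin{proof}
The class exists by Lemma~\ref{orbits}. The group $\cA(X)$ permutes the $V_X$-orbits on $\Sigma$ and preserves their sizes. At most $N/s$ of them have $s$ or more elements.
\end{proof}

\begin{lem}\label{eight}
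If $h$ is nef and $h^2=2$, then $(X,h)$ has a field of definition of degree at most $8$ over $K_h$.
\end{lem}
\begin{proof}
There are two divisor classes $H$ and $H'$ with numerical class $h$, and they differ by the canonical class. By Riemann--Roch and Kawamata--Viehweg vanishing, $|H|$ and $|H'|$ are pencils. We recall why at least one of them has no fixed component.

Suppose that $|H|$ has moving part $D$ and fixed part $Z\ne0$. If $D^2>0$, then $h^0(D)=2$ forces $D^2=2$. Then $D\cdot Z=H\cdot Z=Z^2=0$, contrary to the Hodge index theorem. So $D^2=0$ and $|D|$ is an elliptic pencil. Such a pencil has double fibers (\cite{BHPV}, VIII.17), so $D$ is divisible by $2$. As $0<H\cdot D\le2$, we get $H\cdot D=2$ and $H\cdot Z=0$. Suppose that $H'=D'+Z'$ is a decomposition of the same kind. Then $0\le D\cdot Z'=2-D\cdot D'$ and $4$ divides $D\cdot D'$. Hence $D\cdot D'=0$, and the two elliptic pencils coincide. It follows that $Z$ and $Z'$ are numerically equivalent. The curves orthogonal to $h$ have a negative definite intersection matrix, so $Z=Z'$. This gives $H=H'$, a contradiction.

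A pencil of square $2$ without fixed components has one or two base points. Collect these points for those of $|H|$, $|H'|$ that have no fixed component. We obtain a nonempty set of at most four points, stable under $\cA(X,h)$. For $x$ in this set we have $[K_{(h,x)}:K_h]\le4$. Now apply Lemma~\ref{pointed} to $\xi=(h,x)$.
\end{proof}

\begin{lem}\label{involution}
Let $\iota$ be an involution of $X$ with trace $t$ on $\Lambda$, and let $R$ be the one-dimensional part of its fixed locus. Then $R$ is smooth and $R^2=2-t$.
\end{lem}
\begin{proof}
We may work over $\C$. The fixed locus is smooth; let $n$ be the number of its isolated points. The canonical class is numerically trivial, so a component $R_j$ of genus $g_j$ has $R_j^2=2g_j-2$. The holomorphic Lefschetz formula gives
\[1=\frac n4+\sum_j\Big(\frac{1-g_j}{2}+\frac{R_j^2}{4}\Big)=\frac n4.\]
The topological Lefschetz formula then gives $2+t=4-R^2$.
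\end{proof}

\begin{lem}\label{four}
Suppose that $|V_X|\le3$, and let $h$ be as in Corollary~\ref{choice}. Then $\Aut(X)\to W$ is injective and $|\Aut(X,h)|\le2$. The fields of definition of $(X,h)$ are the finite splitting fields of a class $\beta(X,h)\in\Br(K_h)$ of order at most $2$, and $\ind\beta(X,h)$ divides $4$.
\end{lem}
\begin{proof}
If the kernel of $\Aut(X)\to W$ is nontrivial, it contains an involution by Proposition~\ref{known}(a). Its fixed curve has square $-8$, so it contains two disjoint smooth rational curves $R_1,R_2$. These are distinct modulo $2$, since the even lattice $\Lambda$ cannot contain the vector $(R_1-R_2)/2$ of square $-1$. Their reflections give two distinct involutions in $V_X$, which is impossible.

The $V_X$-orbit of $h$ in $\Sigma$ is free, so $\Aut(X,h)\subseteq W_h\cap W(2)$. If $\Aut(X,h)$ is trivial, then $K_h$ is a field of definition and we put $\beta(X,h)=0$. Otherwise, by Lemma~\ref{lattice}(b), it is generated by an involution $\iota$ of trace $-6$, and we let $\beta(X,h)$ be the class in Lemma~\ref{brauer}.

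The fixed curve $R$ of $\iota$ has $R^2=8$. Since $\cA(X,h)$ centralizes $\iota$, it acts on $R$ and on its normal bundle $\mathcal N$. The element $\iota$ acts as $-1$ on $H^0(R,\mathcal N)$ and on $H^1(R,\mathcal N)$. By Lemma~\ref{brauer} the index divides both dimensions, so it divides
\[\chi(R,\mathcal N)=R^2+\chi(R,\cO_R)=R^2/2=4.\qedhere\]
\end{proof}

\section{The Main Result}

\begin{thm}\label{main}
Let $k$ be a field of characteristic $0$, let $X$ be an Enriques surface over $\kbar$, and let $K$ be its field of moduli relative to $\kbar/k$. Then $X$ has a field of definition whose degree over $K$ is at most
\begin{enumerate}
\item[(a)] $4N=269824$ in all cases,
\item[(b)] $2N=134912$ if $K$ is a number field,
\item[(c)] $N=67456$ if $K$ has cohomological dimension at most $1$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose $h$ as in Corollary~\ref{choice}. If $|V_X|\ge4$, then Lemma~\ref{eight} gives a field of definition of degree at most $8\cdot N/4=2N$. If $|V_X|\le3$, then Lemma~\ref{four} gives one of degree at most $N\ind\beta(X,h)\le4N$. This proves (a). Over a number field the index of a Brauer class equals its order, which proves (b).

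In case (c) the profinite group $\Gamma_{K_h}$ has cohomological dimension at most $1$, so it is projective. Its extension $\cA(X,h)$ by the finite group $\Aut(X,h)$ therefore splits, and $K_h$ is a field of definition.
\end{proof}

We now show that none of these bounds can be lowered. Call $X$ \emph{general} if $V_X$ is trivial. A general surface has no smooth rational curves, so all of its positive classes are ample. By Proposition~\ref{known} and Lemma~\ref{four}, it has $\Aut(X)=W(2)$. Hence $\cA(X)\to W$ induces a homomorphism
\[\rho\colon\Gamma_K\to\Omega.\]
Moreover, for every positive $h$ of square $2$, the group $\Aut(X,h)$ has order $2$ and $\beta(X,h)$ is the class of \eqref{ext}. This class is compatible with extensions of the field $K_h$.

\begin{prop}\label{formula}
Suppose that $X$ is general and $\rho$ is surjective, and let $h$ be a positive class of square $2$. The least degree over $K$ of a field of definition of $X$ is $N\ind\beta(X,h)$. No field of definition lies in a solvable extension of $K$.
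\end{prop}
\begin{proof}
The map $\cA(X)\to W$ is surjective, so $[K_h:K]=N$. By Lemma~\ref{four} there is a field of definition of degree $N\ind\beta(X,h)\le4N$.

Conversely, let $E$ be a field of definition, with section $\Gamma_E\to\cA(X)$. The image $\Pi$ of $\Gamma_E$ in $W$ is finite and $\ol\Pi=\rho(\Gamma_E)$. Thus $[E:K]\ge[\Omega:\ol\Pi]$. If $\Pi$ fixes no positive class of square $2$, then $[E:K]>4N$ by Lemma~\ref{subgroups}. Otherwise we conjugate the section by an element of $\cA(X)$ so that $\Pi$ fixes $h$. This replaces $E$ by a conjugate field over $K$. Now $E$ contains $K_h$ and splits $\beta(X,h)$, so $[E:K]\ge N\ind\beta(X,h)$.

In both cases $[\Omega:\rho(\Gamma_E)]\ge N$. If $E$ lay in a solvable extension of $K$, then $\rho(\Gamma_E)$ would contain the simple subgroup of index $2$ in $\Omega$.
\end{proof}

To find such surfaces we use moduli spaces. Fix a primitive positive vector $v\in\Lambda$ with trivial stabilizer in $W$. Consider pairs $(X,\varphi)$, where $\varphi\colon\Lambda\to\Num(X)$ is an isometry and $\varphi(v)$ is ample. These are the numerically polarized Enriques surfaces of type $v$, and they have a coarse moduli space over $\Q$. We use two consequences of the Torelli theorem: this space is geometrically irreducible of dimension $10$ (\cite{GH}, Theorem~3.2; see also \S8 of~\cite{BG}), and a very general complex Enriques surface is general in our sense~\cite{BP}.

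An element $g\in W$ acts birationally on this space by $\varphi\mapsto\varphi g^{-1}$. For general $X$ we have $(X,\varphi)\cong(X,\varphi g^{-1})$ exactly when $g\in W(2)$. So we get a faithful birational action of $\Omega$, defined over $\Q$. Choose a smooth dense affine open subset $M$ on which $\Omega$ acts freely, and on which $\varphi(g^{-1}v)$ is ample for all $g$ in a fixed set of representatives of $W/W(2)$.

A surface $X$ occurring in $M$ has at least $|\Omega|$ orbits of ample classes in $Wv$ under $\Aut(X)$. By Proposition~\ref{known}(b) it has at most $[\Omega:V_X]$, so $X$ is general. Put
\[B=M/\Omega,\qquad B'=M/\ol W_{h_0}.\]
The geometric points of $B$ are the isomorphism classes of surfaces occurring in $M$. Those of $B'$ are the isomorphism classes of pairs $(X,h)$ with $X$ in $B$ and $h$ positive of square $2$. A point of $B(K)$ gives a surface over $\ol K$ with field of moduli $K$, and $\rho$ is the Galois action on the fiber of $M\to B$. If that fiber is irreducible, then $\rho$ is surjective and the fiber of $B'\to B$ is $\Spec K_h$. The \emph{generic Enriques surface} is the one given by the generic point of $B_\C$, with $K=\C(B)$.

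To compute $\beta$ we use Horikawa's model. Let $P$ be the $13$-dimensional space of Laurent polynomials
\[F=\sum a_{mn}x^my^n,\qquad |m|,|n|\le2,\quad m+n\text{ even}.\]
For $F$ in a dense open set $U\subset P$, the equation $F=0$ defines a smooth curve of bidegree $(4,4)$ in $\PP^1\times\PP^1$ that misses $\{0,\infty\}^2$. The double cover $w^2=F(x,y)$ is then a K3 surface, and its quotient by $(x,y,w)\mapsto(-x,-y,-w)$ is an Enriques surface $X_F$. Let $h_F$ be the class of square $2$ on $X_F$ whose pullback comes from $\cO(1,1)$. Every pair $(X,h)$ with $h$ positive of square $2$ and with no smooth rational curves on $X$ arises in this way (\cite{Ho}; \cite{BHPV}, VIII.18). After shrinking $U$, we obtain a surjective morphism
\[\pi\colon U\to B',\qquad F\mapsto(X_F,h_F).\]
It is defined \'etale locally by choosing $\varphi$ with $\varphi(h_0)=h_F$, and it is independent of that choice.

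Let $Q$ be the group generated by the transformations $\gamma_1,\gamma_2,\gamma_3,\gamma_4$ that fix $w$ and send $(x,y)$ to
\[(ix,iy),\qquad(1/x,1/y),\qquad(-x,y),\qquad(y,x)\]
respectively. Put $\tau=\gamma_1^2$. Then $\tau$ is central of order $2$, we have
\[\gamma_2^2=\gamma_3^2=\gamma_4^2=1,\qquad[\gamma_1,\gamma_2]=[\gamma_3,\gamma_4]=\tau,\]
and the other pairs of generators commute. The group $Q/\langle\tau\rangle\cong(\Z/2\Z)^4$ acts linearly on $P$ by $\gamma F=F\circ\gamma^{-1}$. Each $\gamma\in Q$ induces an isomorphism $(X_F,h_F)\to(X_{\gamma F},h_{\gamma F})$, and $\tau$ induces the nontrivial element of $\Aut(X_F,h_F)$.

\begin{lem}\label{twist}
Let $Q_0\subseteq Q$ be a subgroup containing $\tau$ whose elements are defined over $k$. Let $\psi\colon\Gamma_k\to Q_0/\langle\tau\rangle$ be a continuous homomorphism. Then
\[P_\psi=\{F\in P(\kbar):\psi(\sigma)\sigma(F)=F\text{ for all }\sigma\in\Gamma_k\}\]
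is a $k$-form of the vector space $P(\kbar)$. For $F\in P_\psi\cap U(\kbar)$, the pair $(X_F,h_F)$ has field of moduli $k$, and $\beta(X_F,h_F)$ is the pullback by $\psi$ of the class of the extension $Q_0\to Q_0/\langle\tau\rangle$.
\end{lem}
\begin{proof}
The first claim is Hilbert's Theorem~90. Let $\sigma\in\Gamma_k$ and let $\gamma\in Q_0$ lift $\psi(\sigma)$. Conjugation by $\sigma$ followed by $\gamma$ is a semilinear automorphism of $(X_F,h_F)$. Since the actions of $\Gamma_k$ and $Q_0$ commute, this defines a continuous homomorphism
\[\Gamma_k\times_{Q_0/\langle\tau\rangle}Q_0\longrightarrow\cA(X_F,h_F)\]
over $\Gamma_k$. It maps $\langle\tau\rangle$ isomorphically onto $\Aut(X_F,h_F)$, so it is an isomorphism of extensions.
\end{proof}

\begin{thm}\label{sharp}
The least degree of a field of definition over the field of moduli is
\begin{enumerate}
\item[(a)] $269824$ for the generic Enriques surface,
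\item[(b)] $134912$ for infinitely many Enriques surfaces over $\ol\Q$, with $k=\Q$,
\item[(c)] $67456$ for some Enriques surface whose field of moduli is the function field of a complex curve.
\end{enumerate}
In each case the surfaces can be chosen to have no model over any solvable extension of the field of moduli.
\end{thm}
\begin{proof}
We apply Proposition~\ref{formula} in each case.

(a) Here $K=\C(B)$ and $K_h=\C(B')$. The map $\rho$ is surjective because $M_\C$ is irreducible. We must show that $\ind\beta(X,h)\ge4$.

Let $k_0=\C(t_1,t_2,t_3,t_4)$. Let $\psi\colon\Gamma_{k_0}\to Q/\langle\tau\rangle$ be the homomorphism whose $\gamma_j$-coordinate is the quadratic character of $k_0(\sqrt{t_j})$. Choose a basis $F_1,\dots,F_{13}$ of $P_\psi$. With new variables $u_j$, put
\[k_1=k_0(u_1,\dots,u_{13}),\qquad F=\sum u_jF_j.\]
The coefficients of $F$ are algebraically independent over $\C$. By Lemma~\ref{twist} applied over $k_1$, the point $\pi(F)$ is $k_1$-rational. It lies over the generic point of $B'_\C$, so it gives an embedding $K_h\subseteq k_1$. By the same lemma and the relations in $Q$, the image of $\beta(X,h)$ in $\Br(k_1)$ is the sum of quaternion classes
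\[(t_1,t_1)+(t_1,t_2)+(t_3,t_4)=(t_1,t_2)+(t_3,t_4).\]
This is the generic biquaternion class. It has index $4$ over $k_0$, and hence over the purely transcendental extension $k_1$. The index does not increase under field extension, so $\ind\beta(X,h)\ge4$.

(b) The element $\gamma_3\gamma_4$ is defined over $\R$ and has square $\tau$. Apply Lemma~\ref{twist} with $k=\R$, with $Q_0=\langle\gamma_3\gamma_4\rangle\cong\Z/4\Z$, and with $\psi$ nontrivial. The extension $\Z/4\Z\to\Z/2\Z$ does not split. So $\pi$ maps $P_\psi\cap U(\C)$ to real points of $B'$ at which $\beta$ is the nonzero class of $\Br(\R)$. Since $P_\psi$ is Zariski dense in $P(\C)$, the complex differential of $\pi$ is surjective at some point of $P_\psi\cap U(\C)$. At that point the map $P_\psi\cap U(\C)\to B'(\R)$ is a submersion. Hence $\beta$ is nonzero at every point of a nonempty open set $O\subseteq B'(\R)$.

After shrinking $B$, choose a finite \'etale map from $B$ to an open subset of $\mathbb A^{10}_\Q$. The image of $O$ in $\R^{10}$ is open and nonempty. By Hilbert's irreducibility theorem with real approximation (\cite{Se}, Chapter~3), it contains infinitely many rational points whose fiber in $M$ is irreducible. The fiber in $B$ of such a point is $\Spec K$ for a number field $K$. It gives a general surface $X$ over $\ol\Q$ for which $\rho\colon\Gamma_K\to\Omega$ is surjective. The fiber in $B'$ is $\Spec K_h$, and it has a real point in $O$. So $\beta(X,h)\ne0$, and its index is $2$. Thus the least degree of a field of definition over $K$ is $2N$.

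Let $K_0\subseteq K$ be the field of moduli of $X$ relative to $\ol\Q/\Q$. If $E$ is any field of definition, then so is $EK$, and $[E:K_0]\ge[EK:K]\ge2N$. By Theorem~\ref{main}(b), equality holds for some $E$. If $E$ lay in a solvable extension of $K_0$, then $EK$ would lie in a solvable extension of $K$, which is impossible.

(c) By Bertini's theorem there is a curve in $B_\C$ whose preimage in $M_\C$ is irreducible. Let $K$ be its function field. Then $\rho$ is surjective, and $\beta(X,h)=0$ by Tsen's theorem.
\end{proof}

\end{document}
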